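\documentclass[10pt,reqno]{article}
\usepackage{amsmath, amssymb, a4}

\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\pf}{\medskip \noindent {\sl Proof}. \ }
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Solution to the Weak High-Order Eshelby Conjecture\\ in Anisotropic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial transformation strain in an ellipsoidal inclusion
produces a polynomial strain of no higher degree, whatever the
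anisotropy of the medium. The weak high-order Eshelby conjecture,
formulated by Yuan, Huang and Wang, asserts that no other shape has
this property. We prove it for every fixed degree $n\ge1$, every
elasticity tensor and every dimension $d\ge2$. The inclusion need not
be simply connected or smooth. We deduce a corresponding result for
remote loadings: if the contrast of moduli is invertible, an inclusion
which responds uniformly to uniform loadings and linearly to linearly
varying loadings is an ellipsoid. For high degrees in three dimensions
we give a second proof, which allows the degree to grow by any factor
less than $\sqrt{3/2}$. The main tool is a characterization of
ellipsoids by anisotropic volume potentials.
\end{abstract}

\section{Introduction}

By a classical theorem of Ferrers \cite{ferrers} and Dyson
\cite{dyson}, a solid ellipsoid with a polynomial density has a
gravitational potential which is a polynomial inside the body. Elastic
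fields behave in the same way, and it is natural to ask whether this
singles out ellipsoids among all elastic inclusions. The assertion
that it does is the weak form of the high-order Eshelby conjecture of
Yuan, Huang and Wang \cite{YHW}. We prove it in every positive degree
and for arbitrary anisotropy.

The conjecture concerns an inclusion in an infinite homogeneous solid.
The inclusion is given a stress-free transformation strain $\ve_0$,
for instance by heating, and is constrained by the surrounding matrix.
Eshelby \cite{esh57} found that the resulting strain in an ellipsoid
is uniform when $\ve_0$ is uniform. For isotropic media he then showed
\cite{esh61} that it is a polynomial of degree at most $n$ when
$\ve_0$ is a polynomial of degree $n$. Asaro and Barnett \cite{AB}
extended this {\it polynomial conservation property} to anisotropic
media. It is what makes the equivalent inclusion method work for
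non-uniform applied fields \cite{mura}.

Most work on the converse deals with $n=0$, which is Eshelby's own
conjecture. In the plane it was proved by Sendeckyj \cite{sen70} for
isotropic media and by Xu, Zhao, Gross and Wang \cite{xu} for
anisotropic ones. In three dimensions its weak form, where the
hypothesis is made for all uniform $\ve_0$, was proved for isotropic
media by Kang and Milton \cite{KM} and by Liu \cite{liu}. For progress
on the strong form, where a single $\ve_0$ is used, see
\cite{ACKLMZ, YHW2}. Yuan, Huang and Wang \cite{YHW} proved the weak
form for certain cubic, transversely isotropic, orthotropic and
monoclinic tensors. Their cubic tensors, for example, satisfy
$C_{12}+C_{44}=0$ in Voigt notation, so that the equations decouple.

Less is known for $n\ge1$. The conjecture was posed in \cite{YHW} for
each degree, in a weak and a strong form. The strong form was
disproved there for even degrees: some non-ellipsoidal inclusions
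conserve the degree of one particular polynomial transformation
strain. To our knowledge the weak form has remained open. It concerns
one fixed degree, so its hypothesis does not say that uniform
transformation strains give uniform fields.

We now state the problem precisely. By an {\it inclusion} we mean a
nonempty bounded connected open set $\Om\subset\RR^d$, $d\ge2$, which
is the interior of its closure. Every bounded Lipschitz domain is an
inclusion. We denote by $\chi$ the indicator function of $\Om$, and we
count ellipses as ellipsoids. An {\it elasticity tensor} is a constant
tensor $C$ with $C_{ijkl}=C_{klij}=C_{jikl}$ which is positive definite
on symmetric matrices. Repeated indices are summed, and
$\ve(u)=\frac12(\nabla u+\nabla u^T)$. The displacement caused by a
symmetric matrix field $\ve_0$ on $\Om$ is the solution
$u\in H^1_{\rm loc}$ to
\beq\label{trans}
\begin{cases}
\nabla\cdot\big(C(\ve(u)-\chi\ve_0)\big)=0 & \mbox{in } \RR^d,\\
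u(x)=O(|x|^{1-d}) & \mbox{as } |x|\to\infty.
\end{cases}
\eeq
Let $\Pcal_k$ be the space of polynomials of degree at most $k$. For a
scalar, vector or matrix field $g$, we write $g\in\Pcal_k$ when each
component of $g$ agrees {\it in $\Om$} with such a polynomial.

\begin{thm}\label{main}
Let $C$ be an elasticity tensor, let $\Om$ be an inclusion containing
the origin, and let $n\ge1$. Suppose that the solution to
\eqref{trans} satisfies $\ve(u)\in\Pcal_n$ whenever the entries of
$\ve_0$ are homogeneous polynomials of degree $n$. Then $\Om$ is an
ellipsoid.
\end{thm}

The conjecture follows by placing the origin in $\Om$.

\begin{cor}[The weak high-order Eshelby conjecture]\label{conj}
Let $C$ be an elasticity tensor and let $n\ge1$. If every polynomial
transformation strain of degree $n$ in an inclusion $\Om$ produces a
polynomial strain of degree at most $n$ in $\Om$, then $\Om$ is an
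ellipsoid.
\end{cor}

In \cite{YHW} the hypothesis is imposed for all tensors of a symmetry
class at once. Corollary \ref{conj} requires it for only one tensor,
which is arbitrary.

Our starting point is the idea of Kang and Milton \cite{KM}. They turn
the hypothesis on the fields into the statement that the Newtonian
potential of $\Om$ is quadratic in $\Om$, and then apply the
characterization of ellipsoids due to Dive \cite{dive} and Nikliborc
\cite{nik}. That characterization is proved by touching $\Om$ with an
ellipsoid, and it uses the fact that a mass lying on one side of a
plane attracts towards that side. This sign is not available for the
Green's matrix $\Gamma$ of a general anisotropic solid. Our main step
is the following substitute.

\begin{thm}\label{potential}
Let $\Gamma$ be the Green's matrix of an elasticity tensor, let $\Om$
be an inclusion, and put
\beq\label{defV}
V[f](x):=\int_\Om\Gamma_{11}(x-y)f(y)\,dy .
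\eeq
If $V[1]\in\Pcal_2$ and $V[x_i]\in\Pcal_3$ for $i=1,\dots,d$, then
$\Om$ is an ellipsoid.
\end{thm}

To prove it we form, from the second moments of $\Om$, surface forces
which all vanish only when $\Om$ is an ellipsoid. The hypothesis
implies that these forces store no elastic energy.

Polynomial conservation can also be phrased in terms of remote
loadings. Let the inclusion have elasticity tensor $\tC$ and the
matrix have tensor $C$. Given a polynomial vector field $h$ with
$\nabla\cdot(C\ve(h))=0$, consider
\beq\label{inhom}
\begin{cases}
\nabla\cdot\big((C+\chi(\tC-C))\ve(u)\big)=0 & \mbox{in } \RR^d,\\
u(x)-h(x)=O(|x|^{1-d}) & \mbox{as } |x|\to\infty.
\end{cases}
\eeq
The loading must be in equilibrium, so there are fewer loadings than
transformation strains. In three dimensions there are 15 independent
homogeneous quadratic fields $h$, against 18 linear fields $\ve_0$. We
show that the missing information can be recovered.

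\begin{thm}[Polynomial loadings]\label{loading}
Let $C$ and $\tC$ be elasticity tensors such that $\tC-C$ is
invertible on symmetric matrices, and let $\Om$ be an inclusion.
Suppose that, for $m=1$ and for $m=2$, the solution to \eqref{inhom}
satisfies $u\in\Pcal_m$ whenever $h$ has degree at most $m$. Then
$\Om$ is an ellipsoid.
\end{thm}

For high degrees there is an alternative proof of the conjecture. It
does not require the degree to be conserved.

\begin{thm}\label{growth}
Let $C$ be an elasticity tensor and $\Om$ a bounded Lipschitz domain
in $\RR^3$. Let $m$ and $n$ be nonnegative integers with
\beq\label{mn}
2(m+3)^2<3n^2+3n+2 .
\eeq
If the solution to \eqref{trans} satisfies $\ve(u)\in\Pcal_m$ for
every $\ve_0\in\Pcal_n$, then $\Om$ is an ellipsoid.
\end{thm}

Condition \eqref{mn} holds for $m=n\ge11$. For any
$\lambda<\sqrt{3/2}$ it holds when $m\le\lambda n$ and $n$ is large.
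The proof compares the number of polynomial traces on $\p\Om$ with the
number of polynomial solutions of the equation. This kind of count is
familiar from work on the conjecture of Khavinson and Shapiro
\cite{KS} about the Dirichlet problem.

Section 2 collects the facts about volume potentials that we need.
Theorems \ref{main} and \ref{potential} are proved in section 3,
Theorem \ref{loading} in section 4, and Theorem \ref{growth} in
section 5.

\section{Volume potentials}

We recall the standard properties of the Green's matrix (see
\cite{john, mura}) and derive two identities from them. Let
$\Lcal u:=\nabla\cdot(C\ve(u))$. The symbol of $-\Lcal$ is the matrix
$Q(\xi)_{ik}=C_{ijkl}\xi_j\xi_l$, which is symmetric and positive
definite for $\xi\neq0$. The Green's matrix $\Gamma$ satisfies
$-\Lcal\Gamma=\delta I$. It is symmetric, and it is smooth away from
the origin. If $d\ge3$ it is homogeneous of degree $2-d$. If $d=2$ it
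is the sum of $\Gamma_0\log|x|$, with $\Gamma_0$ a constant matrix,
and a function homogeneous of degree zero. Setting $\Gamma_0=0$ for
$d\ge3$, we have in every dimension
\beq\label{euler}
x\cdot\nabla\Gamma(x)=(2-d)\Gamma(x)+\Gamma_0 .
\eeq

For $f\in L^2(\Om)$ define the symmetric matrix
\[
N[f](x):=\int_\Om\Gamma(x-y)f(y)\,dy,\qquad x\in\RR^d,
\]
so that $V[f]=N_{11}[f]$. Then $N[f]\in H^2_{\rm loc}(\RR^d)$ and
$-\Lcal N[f]=\chi fI$. If $f$ is a polynomial, $N[f]$ is real analytic
in $\Om$ by elliptic regularity. The map
$\chi f\mapsto\p_j\p_kN[f]$ is the Fourier multiplier with symbol
$-\xi_j\xi_kQ(\xi)^{-1}$, which is bounded, real and even. By
Plancherel's theorem,
\beq\label{recip}
\int_\Om g\,\p_j\p_kN[f]\,dx=\int_\Om f\,\p_j\p_kN[g]\,dx,
\qquad f,g\in L^2(\Om).
\eeq
The solution to \eqref{trans} is
\beq\label{rep}
u_a=-\p_jN_{ab}[\tau_{bj}],\qquad\tau:=C\ve_0 .
\eeq

Every smooth vector field satisfies
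\beq\label{compat}
\p_j\p_ku_a=\p_j\ve(u)_{ak}+\p_k\ve(u)_{aj}-\p_a\ve(u)_{jk}.
\eeq
Since $\Om$ is connected, it follows that for $u$ smooth in $\Om$ and
$m\ge0$,
\beq\label{strain}
\ve(u)\in\Pcal_m\quad\mbox{implies}\quad u\in\Pcal_{m+1}.
\eeq

The first identity expresses the behavior of the potential under
dilations. For the Newtonian kernel and $f=1$ it is the classical
relation between the potential of a solid and that of a thin
homothetic shell, which underlies \cite{dive, nik}.

\begin{lem}\label{dilation}
For every polynomial $f$,
\beq\label{dil}
\p_jN[x_jf]=(x\cdot\nabla+d-2)N[f]-\Gamma_0\int_\Om f\,dx
\quad\mbox{in }\RR^d.
\eeq
\end{lem}

\pf Since $\nabla\Gamma$ is locally integrable, we may differentiate
once under the integral sign. Writing $x=(x-y)+y$, we obtain
\[
x\cdot\nabla N[f](x)=\int_\Om(x-y)\cdot(\nabla\Gamma)(x-y)f(y)\,dy
+\p_jN[x_jf](x).
\]
Now use \eqref{euler}. \qed

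The second identity is the energy identity for single layer
potentials. We write it with volume integrals, so that no regularity
of $\p\Om$ is needed. Let $F$ be a $d\times d$ matrix of polynomials,
not necessarily symmetric, and put
\beq\label{defw}
g_b:=\p_jF_{bj},\qquad w_a:=N_{ab}[g_b]-\p_jN_{ab}[F_{bj}].
\eeq
If $\Om$ is Lipschitz with outward normal $\nu$, then $w$ is the
displacement caused by the surface force $F\nu$.

\begin{lem}\label{energy}
The field $w$ satisfies $\Lcal w=0$ in $\Om$. Suppose that $d\ge3$ or
that $\int_\Om g\,dx=0$. If
\beq\label{work}
\int_\Om(g\cdot w+F:\nabla w)\,dx=0,
\eeq
then $F_{bj}\p_j\chi=0$ in the sense of distributions, for
$b=1,\dots,d$.
\end{lem}

\pf We have $w\in H^1_{\rm loc}(\RR^d)$ and
\beq\label{Lw}
-(\Lcal w)_b=\chi g_b-\p_j(\chi F_{bj})=-F_{bj}\p_j\chi .
\eeq
The right-hand side vanishes in $\Om$. For compactly supported
$\varphi\in H^1(\RR^d)$, equation \eqref{Lw} gives
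\[
\int_{\RR^d}C\ve(w):\ve(\varphi)\,dx
=\int_\Om(g\cdot\varphi+F:\nabla\varphi)\,dx .
\]
Take $\varphi(x)=\eta(x/R)w(x)$, where $\eta$ is a smooth cut-off
function equal to $1$ near the origin. At infinity,
$|w||\nabla w|=O(|x|^{3-2d})$ if $d\ge3$, and
$|w||\nabla w|=O(|x|^{1-2d})$ if $\int_\Om g\,dx=0$. In either case
the term containing $\nabla\eta$ tends to zero as $R\to\infty$. Hence
the integral in \eqref{work} equals
$\int_{\RR^d}C\ve(w):\ve(w)\,dx$. If it vanishes, then $\ve(w)=0$, so
$\Lcal w=0$ in $\RR^d$. The conclusion follows from \eqref{Lw}. \qed

\section{Proof of the weak high-order Eshelby conjecture}

We first reduce Theorem \ref{main} to Theorem \ref{potential}. The
symmetry of $\Gamma$ allows us to recover the potential from the
displacements. Write $a\odot b:=\frac12(a\otimes b+b\otimes a)$, and
let $e_1,\dots,e_d$ be the standard basis. For a polynomial $f$, let
$u^{jk}[f]$ be the solution to \eqref{trans} with
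$C\ve_0=f\,e_j\odot e_k$. By \eqref{rep},
\beq\label{ujk}
u^{jk}_a[f]=-\tfrac12\big(\p_jN_{ak}[f]+\p_kN_{aj}[f]\big).
\eeq

\begin{lem}\label{recover}
If $u^{jk}[f]\in\Pcal_{m+1}$ for all $j$ and $k$, then
$N[f]\in\Pcal_{m+2}$.
\end{lem}

\pf Since $N[f]$ is symmetric, \eqref{ujk} gives
\beq\label{christ}
\p_jN_{ab}[f]=u^{ab}_j[f]-u^{ja}_b[f]-u^{jb}_a[f].
\eeq
Thus $\nabla N[f]\in\Pcal_{m+1}$, and $\Om$ is connected. \qed

Next we show that conservation in one degree implies conservation in
the degree below.

\begin{lem}\label{lower}
Suppose that $0\in\Om$ and $k\ge1$. If $V[f]\in\Pcal_{k+2}$ for every
homogeneous polynomial $f$ of degree $k$, then $V[g]\in\Pcal_{k+1}$
for every homogeneous polynomial $g$ of degree $k-1$.
\end{lem}

\pf The hypothesis applies to each $x_jg$. By \eqref{dil},
\[
(x\cdot\nabla+d-2)V[g]\in\Pcal_{k+1}.
\]
The operator on the left multiplies the term of degree $l$ in the
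Taylor series of $V[g]$ at the origin by $l+d-2$. This factor is
positive for $l\ge k+2$, so all such terms vanish. Since $V[g]$ is
real analytic in the connected set $\Om$, it belongs to
$\Pcal_{k+1}$. \qed

Assume now the hypothesis of Theorem \ref{main}, and let $f$ be
homogeneous of degree $n$. The hypothesis applies to
$\ve_0=fC^{-1}(e_j\odot e_k)$, so $u^{jk}[f]\in\Pcal_{n+1}$ by
\eqref{strain}. Lemma \ref{recover} gives $V[f]\in\Pcal_{n+2}$.
Applying Lemma \ref{lower} for $k=n,\dots,1$, we obtain
\beq\label{V01}
V[1]\in\Pcal_2,\qquad V[x_i]\in\Pcal_3,\quad i=1,\dots,d.
\eeq
It remains to show that \eqref{V01} forces $\Om$ to be an ellipsoid.

\medskip
\noindent{\sl Proof of Theorem \ref{potential}}. Property \eqref{V01}
is invariant under translations. We may therefore move the origin to
the centroid of $\Om$, so that
\beq\label{centre}
\int_\Om x\,dx=0 .
\eeq
From now on the origin is not assumed to lie in $\Om$. Define the
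positive definite matrix $A$ by
\beq\label{defA}
A_{ij}:=\frac{d+2}{|\Om|}\int_\Om x_ix_j\,dx .
\eeq
We will show that $\Om$ is the ellipsoid
$E:=\{x: x\cdot A^{-1}x<1\}$.

Fix $i$. We claim that the cubic polynomial which agrees with $V[x_i]$
in $\Om$ has no terms of degree two. Indeed, $\p_j\p_kV[1]$ is
constant in $\Om$, so \eqref{recip} and \eqref{centre} give
\[
\int_\Om\p_j\p_kV[x_i]\,dx=\int_\Om x_i\,\p_j\p_kV[1]\,dx=0 .
\]
The integrand on the left is an affine function, and by \eqref{centre}
its mean over $\Om$ is its constant term. These constant terms
therefore vanish for all $j$ and $k$, which proves the claim.

Now take in \eqref{defw}
\beq\label{defF}
F_{bj}(x):=\delta_{b1}(x_ix_j-A_{ij}).
\eeq
Then $g=(d+1)x_ie_1$, which has integral zero over $\Om$. Using
\eqref{dil} with $f=x_i$, and \eqref{centre}, we find
\begin{align}
w_1&=(d+1)V[x_i]-\p_jV[x_jx_i]+A_{ij}\p_jV[1]\nonumber\\
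&=(3-x\cdot\nabla)V[x_i]+A_{ij}\p_jV[1].\label{w1}
\end{align}
The operator $3-x\cdot\nabla$ annihilates the cubic terms of $V[x_i]$,
and there are no quadratic terms. Since also $\p_jV[1]\in\Pcal_1$, the
function $w_1$ is affine in $\Om$, say $w_1=\alpha+\beta\cdot x$.

Only the first component of $w$ enters the integral in \eqref{work}.
That integral equals
\begin{align*}
&\int_\Om\big[(d+1)x_i(\alpha+\beta\cdot x)
+(x_ix_j-A_{ij})\beta_j\big]\,dx\\
&\qquad=(d+1)\alpha\int_\Om x_i\,dx
+\beta_j\Big[(d+2)\int_\Om x_ix_j\,dx-|\Om|A_{ij}\Big],
\end{align*}
which is zero by \eqref{centre} and \eqref{defA}. Lemma \ref{energy}
gives $(x_ix_j-A_{ij})\p_j\chi=0$. Since $i$ was arbitrary,
\beq\label{tangent}
(x\otimes x-A)\nabla\chi=0
\eeq
in the sense of distributions on $\RR^d$.

We have
\[
\det(A-x\otimes x)=(1-x\cdot A^{-1}x)\det A ,
\]
so the matrix in \eqref{tangent} has a smooth inverse on
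$\RR^d\setminus\p E$. Hence $\nabla\chi=0$ there, and $\chi$ is almost
everywhere constant on each of the connected sets $E$ and
$\RR^d\setminus\overline E$. As $\Om$ is bounded, the constant is $0$
outside $E$. As $|\Om|>0$, it is $1$ in $E$. The open set $\Om$ is
thus contained in $E$ and dense in it. Since $\Om$ is the interior of
its closure, $\Om=E$. This proves Theorem \ref{potential}, and with it
Theorem \ref{main}. \qed

By \eqref{christ}, $\p_jV[f]=u^{11}_j[f]-2u^{j1}_1[f]$. The proof of
Theorem \ref{main} therefore needs only the transformation strains
$fC^{-1}(e_j\odot e_1)$. For $n=1$ and $d=3$, nine transformation
strains suffice.

\section{Proof of the theorem for polynomial loadings}

In this section we derive \eqref{V01} from the hypothesis of Theorem
\ref{loading}. Put $D:=\tC-C$. Problem \eqref{inhom} is uniquely
solvable, by Korn's inequality in $\RR^d$ and the Lax--Milgram lemma.
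The field $u-h$ solves \eqref{trans} with $C\ve_0=-D\ve(u)$, so
\eqref{rep} gives
\beq\label{LS}
u_a-h_a=\p_jN_{ab}\big[(D\ve(u))_{bj}\big].
\eeq

Let $\Hcal_m$ and $\widetilde\Hcal_m$ be the spaces of polynomial
vector fields of degree at most $m$ which solve the homogeneous
equations of equilibrium for $C$ and for $\tC$, respectively. As in
\cite{KM}, we first show that the field in the inclusion can be
prescribed.

\begin{lem}\label{onto}
Under the hypothesis of Theorem \ref{loading}, the map
$h\mapsto u|_\Om$ is an isomorphism from $\Hcal_m$ onto
$\widetilde\Hcal_m$ for $m=1,2$.
\end{lem}

\pf The map is linear, and by hypothesis it takes values in
$\widetilde\Hcal_m$. If $u=0$ in $\Om$, then \eqref{LS} gives $h=0$ in
$\Om$, so the map is injective. Both $\Hcal_1$ and $\widetilde\Hcal_1$
consist of all affine fields. Since $\Lcal(x_1^2b)=2Q(e_1)b$ for
$b\in\RR^d$, the space $\Hcal_2$ has codimension $d$ among the fields
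of degree at most two. The same holds for $\widetilde\Hcal_2$, so the
dimensions agree. \qed

By Lemma \ref{onto} and \eqref{LS},
\beq\label{known}
\p_jN_{ab}\big[(D\ve(v))_{bj}\big]\in\Pcal_m
\quad\mbox{for all } v\in\widetilde\Hcal_m,\quad m=1,2.
\eeq
Take $m=1$. Since $D$ is invertible, $D\ve(v)$ is an arbitrary
constant symmetric matrix. Thus $u^{jk}[1]\in\Pcal_1$, and Lemma
\ref{recover} gives
\beq\label{N1}
N[1]\in\Pcal_2 .
\eeq

Now take $m=2$. Let $\mathbb S$ be the space of $d$-tuples
$(B^1,\dots,B^d)$ of constant symmetric matrices, with its Euclidean
inner product. For each such tuple, $x_iB^i$ is the strain of the
homogeneous quadratic field $v$ determined by
\[
\p_j\p_kv_a=B^j_{ak}+B^k_{aj}-B^a_{jk}.
\]
This field lies in $\widetilde\Hcal_2$ exactly when $(\tC B^i)e_i=0$.
Equivalently, the tuple is orthogonal to the subspace
\[
X:=\big\{\big(\tC(e_1\odot c),\dots,\tC(e_d\odot c)\big):
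c\in\RR^d\big\}\subset\mathbb S .
\]

Fix $a$. Let $z^i$ be the $a$-th row of $N[x_i]$, regarded as a vector
field, and put $S^i:=\ve(z^i)$. Since $D$ is self-adjoint,
\eqref{known} says that
\[
B^i:DS^i\in\Pcal_2\quad\mbox{for every }(B^1,\dots,B^d)\in X^\perp .
\]
In other words, the projection of $(DS^1,\dots,DS^d)$ onto $X^\perp$
belongs to $\Pcal_2$. The parametrization of $X$ by $c$ is linear and
injective. Hence there are a smooth vector field $c(x)$ on $\Om$ and
matrix fields $R^i\in\Pcal_2$ such that
\beq\label{split}
DS^i=\tC(e_i\odot c)+R^i\quad\mbox{in }\Om,\quad i=1,\dots,d .
\eeq

The field $c$ is the part which the quadratic loadings do not
determine directly. To find it, apply $\p_i$ to \eqref{split} and sum
over $i$:
\beq\label{divsplit}
D\ve(\p_iz^i)=\tC\ve(c)+\p_iR^i .
\eeq
By \eqref{dil} with $f=1$ and by \eqref{N1}, we have
$\p_iz^i\in\Pcal_2$. So \eqref{divsplit} shows that
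$\ve(c)\in\Pcal_1$, and $c\in\Pcal_2$ by \eqref{strain}. Returning to
\eqref{split} and inverting $D$, we get $S^i\in\Pcal_2$.

By \eqref{ujk}, $S^i_{jk}=-u^{jk}_a[x_i]$. Since $a$ was arbitrary,
Lemma \ref{recover} gives $N[x_i]\in\Pcal_3$. Together with \eqref{N1}
this implies \eqref{V01}, and Theorem \ref{loading} follows from
Theorem \ref{potential}. \qed

\section{An alternative proof for high degrees}

Here we prove Theorem \ref{growth}. We begin with an elementary lemma.
Let $\mathcal I_n$ be the space of polynomials of degree at most $n$
which vanish on $\p\Om$.

\begin{lem}\label{quadric}
Let $\Om$ be a bounded Lipschitz domain in $\RR^3$. If
$\dim\mathcal I_n>\binom n3$, then $\Om$ is an ellipsoid.
\end{lem}

\pf Let $\psi$ be the greatest common divisor of the elements of
$\mathcal I_n$. Then $\mathcal I_n\subset\psi\,\Pcal_{n-\deg\psi}$. If
$\deg\psi\ge3$, this space has dimension at most $\binom n3$. Hence
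$\deg\psi\le2$.

The quotients $f/\psi$, $f\in\mathcal I_n$, have no common factor.
Their common zero set is therefore an algebraic set of dimension at
most one, and it has area zero. It contains the relatively open subset
$\{\psi\neq0\}$ of $\p\Om$. Every nonempty relatively open subset of a
Lipschitz boundary has positive area, so $\psi=0$ on $\p\Om$.

After a change of sign, $\psi$ attains a positive maximum over
$\overline\Om$ at a point $x_0\in\Om$. Thus
$\psi(x)=\gamma-(x-x_0)\cdot B(x-x_0)$ with $\gamma>0$ and $B$
positive semidefinite. The convex set $E:=\{\psi>0\}$ meets $\Om$ and
does not meet $\p\Om$, so $E\subset\Om$. In particular $E$ is bounded,
and it is an ellipsoid. Its exterior is connected and unbounded and
does not meet $\p\Om$, so it is disjoint from $\Om$. Hence $\Om=E$.
\qed

\noindent{\sl Proof of Theorem \ref{growth}}. By \eqref{strain} and
Lemma \ref{recover}, $N[f]\in\Pcal_{m+2}$ for every $f\in\Pcal_n$. By
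Fubini's theorem we can choose a unit vector $e$ such that
$e\cdot\nu\neq0$ almost everywhere on $\p\Om$.

For $p\in(\Pcal_n)^3$, let $w$ be defined by \eqref{defw} with
$F=p\otimes e$, and put $Tp:=w|_\Om$. Then $Tp\in\Pcal_{m+2}$, and
$\Lcal w=0$ in $\Om$ by Lemma \ref{energy}. So $T$ is a linear map
from $(\Pcal_n)^3$ into $\Hcal_{m+2}$. Since $Q(e_3)$ is invertible,
an element $h$ of $\Hcal_{m+2}$ is determined by the restrictions of
$h$ and $\p_3h$ to the plane $x_3=0$. Therefore
\beq\label{dimH}
\dim\Hcal_{m+2}\le3\binom{m+4}{2}+3\binom{m+3}{2}=3(m+3)^2 .
\eeq

If $Tp=0$, then \eqref{work} holds. Since $\nabla\chi=-\nu\,d\sigma$,
Lemma \ref{energy} gives $(e\cdot\nu)p=0$ almost everywhere on
$\p\Om$. By the choice of $e$ and by continuity, $p=0$ on $\p\Om$.
Thus the kernel of $T$ is contained in $(\mathcal I_n)^3$. From
\eqref{dimH} and \eqref{mn} we obtain
\[
\dim\mathcal I_n\ge\binom{n+3}{3}-(m+3)^2
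>\binom{n+3}{3}-\frac{3n^2+3n+2}{2}=\binom n3 .
\]
Lemma \ref{quadric} now shows that $\Om$ is an ellipsoid. \qed

Our arguments do not reach the degree $n=0$ for a general anisotropic
matrix in three dimensions, which is the original weak Eshelby
conjecture in that setting. Uniform transformation strains give only
the first condition in \eqref{V01}, while \eqref{w1} uses both.

\end{document}
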